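\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]

\numberwithin{equation}{section}

\def\bbR{{\mathbb R}}
\def\bbZ{{\mathbb Z}}
\def\bbQ{{\mathbb Q}}
\def\bbE{{\bf E}}
\def\bbP{{\bf P}}
\def\cF{{\mathcal F}}
\def\eps{\varepsilon}
\def\qed{\hfill $\square$}

\begin{document}

\title{A short proof of the shape theorem\\ for the frog model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the frog model each site of $\bbZ^d$ holds a particle, which
starts a simple random walk (SRW) when another particle first visits
it; the particle at the origin starts by itself. Alves, Machado and
Popov showed that the visited region, divided by time, has a
deterministic convex limit. We give a short proof of their theorem
which is the same in all dimensions. Its main step is a linear
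recursion for the expected reciprocal of the size of a growing set of
awakened particles. The only substantial results quoted are the local
central limit theorem, Hoeffding's inequality and Kingman's theorem.
\\[.3cm] {\bf Keywords:} frog model, shape theorem, passage time,
rumor spreading
\end{abstract}

\section{Introduction and results}
\label{intro}

The frog model is a growth process on $\bbZ^d$, $d\ge1$, in discrete
time. Every site is the home of one particle, or frog. The frog of the
origin is awake from the start, and each of the others sleeps until
some awake frog steps on its home. A frog that is awake follows its
own SRW forever. The question is what the set of visited sites looks
like after a long time.

Alves, Machado and Popov~\cite{AMP} answered it by proving a shape
theorem, and Ram\'{\i}rez and Sidoravicius~\cite{RS} did the same in
continuous time. The theorem has since been extended to random initial
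configurations~\cite{AMPR} and to abelian groups~\cite{CL}. Recently
Can, Kubota and Nakajima~\cite{CKN} found the exact upper large
deviations of the passage times for $d\ge2$, by means of exploration
and renormalization arguments. The purpose of this note is to reach
the original theorem with as little work as possible.

We keep the notation of~\cite{AMP}, except that $\|\cdot\|$ always
denotes the $\ell^1$ norm. Take independent SRWs $(S^x_n)_{n\ge0}$,
$x\in\bbZ^d$, with $S^x_0=x$, and put
\[
 t(x,z)=\inf\{n\ge0: S^x_n=z\}\in[0,\infty].
\]
If the process is started by the frog of $x$, then $z$ is first
visited at the {\it passage time}
\begin{equation}
\label{defT}
 T(x,z)=\inf\Big\{\sum_{i=1}^k t(x_{i-1},x_i)\Big\},
\end{equation}
where the infimum runs over all finite chains of sites
$x=x_0,x_1,\ldots,x_k=z$. Since $t(x,z)\ge\|x-z\|$ and chains can be
concatenated,
\begin{equation}
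\label{triangle}
 \|x-z\|\le T(x,z)\le T(x,y)+T(y,z).
\end{equation}
The set visited by time $n$ and its solid version are
\[
 \xi_n=\{x\in\bbZ^d:T(0,x)\le n\},\qquad
 \bar\xi_n=\xi_n+(-1/2,1/2]^d .
\]

\begin{thm}[\cite{AMP}]
\label{main}
For each $d\ge1$ there is a deterministic compact convex set
${\mathsf A}\subset\bbR^d$, with $0$ in its interior, such that almost
surely, for every $0<\eps<1$,
\[
 (1-\eps){\mathsf A}\subset\frac{\bar\xi_n}{n}\subset(1+\eps){\mathsf A}
 \qquad\mbox{for all sufficiently large $n$.}
\]
\end{thm}

The difficulty is to control the tail of $T(0,x)$, even for a neighbor
$x$ of the origin. As in~\cite{AMP}, we first wake many frogs near the
origin and then let one of them hit $x$. In~\cite[Theorem~3.2]{AMP},
and in the summary given in~\cite{AMPR}, the frogs are produced from
estimates on the range of SRW. The cases $d=1$, $d=2$, $d=3$ and
$d\ge4$ are handled separately, and the last one needs an induction
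over $\lfloor d/2\rfloor$ concentric regions, with the frogs split
into groups at each stage.

All of this can be dropped if one looks at the walks {\it only at the
multiples of a large time}. Between two such times a walk spreads over
so many sites that it seldom lands on one already counted, so the
number of frogs nearly doubles in each round. This is how a rumor
spreads on the complete graph~\cite{FG}; for the frog model on that
graph see~\cite{Carter}. We measure the doubling by the expected
reciprocal of the number of frogs (a negative power of the size of a
set is used in a similar way for the evolving sets of~\cite{MP}). The
whole growth phase then reduces to inequality~(\ref{recursion}) below,
which follows from a union bound, applies from the very first frog,
and involves no geometry.

The remaining ingredients are familiar, and we prove them in full. The
Green's function argument of Lemma~\ref{hit} is classical and is also
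used in~\cite{AMP}. The splitting into residue classes in
Lemma~\ref{linear} is taken from~\cite{AMP}; by truncating first we
avoid both the conditioning and the heavy-tail large deviation theorem
used there. The passage from directional limits to a shape is the
standard one.

Section~\ref{basics} collects what we need about sums of independent
variables and SRW. The tail estimate is proved in
Section~\ref{subadd}, and Theorem~\ref{main} is deduced in
Section~\ref{shape}. Section~\ref{remarks} comments on configurations
with several frogs per site.

\section{Basic facts}
\label{basics}

The letters $c$ and $C$ denote positive finite constants that may
change from one occurrence to the next, while $C_1$ and $C_2$ keep
their values. All of them depend on $d$ only.

\subsection{On large deviations}

\begin{lem}[Hoeffding, {\cite[Theorem~2]{H}}]
\label{hoeffding}
Let $X$ be a sum of at most $n$ independent random variables, each
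with values in an interval of length $\ell$. Then for $u>0$
\[
 \bbP[X-\bbE X\ge u]\le\exp\Big\{-\frac{2u^2}{n\ell^2}\Big\}.
\]
\end{lem}

Applied with $\ell=2$ to each coordinate of $S^0_s$ and of $-S^0_s$,
this gives
\begin{equation}
\label{displacement}
 \bbP[\|S^0_s\|>u]\le 2d\exp\Big\{-\frac{u^2}{2d^2n}\Big\}
 \qquad\mbox{for } s\le n .
\end{equation}

\subsection{On simple random walks}

Write ${\mathsf p}_s(z)=\bbP[S^0_s=z]$. This vanishes unless $s$ and
$\|z\|$ have the same parity. When they do and $s\ge1$, the local
central limit theorem \cite[Theorem~1.2.1]{L} says that
\[
 \Big|{\mathsf p}_s(z)-2\Big(\frac{d}{2\pi s}\Big)^{d/2}
 e^{-d|z|^2/(2s)}\Big|\le Cs^{-d/2-1},
\]
where $|z|\le\|z\|$ is the Euclidean norm. Consequently
\begin{align}
 {\mathsf p}_s(z)&\le C_1s^{-d/2}
   &&\mbox{for all $s\ge1$ and all $z$,}\label{upper}\\
 {\mathsf p}_s(z)&\ge c\,s^{-d/2}
   &&\mbox{for large $s$, if $\|z\|^2\le s$ and $s-\|z\|$ is even.}
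   \label{lower}
\end{align}
The next bound is not sharp for $d\ge2$, but it has the same form in
every dimension and is enough for us.

\begin{lem}
\label{hit}
For all large integers $r$ and all $z\in\bbZ^d$ with $\|z\|\le r$,
\[
 \bbP[t(0,z)\le 2r^2]\ge c\,r^{1-d}.
\]
\end{lem}

\noindent{\it Proof.} The Markov property at the first visit to $z$
yields
\[
 \sum_{s=0}^{2r^2}{\mathsf p}_s(z)\le
 \bbP[t(0,z)\le2r^2]\,\sum_{s=0}^{2r^2}{\mathsf p}_s(0).
\]
By~(\ref{lower}), the terms with $s\ge r^2$ contribute at least
$c\,r^{2-d}$ to the sum on the left. By~(\ref{upper}),
${\mathsf p}_s(0)\le C_1s^{-1/2}$ for $s\ge1$, so the sum on the right
is at most $Cr$. \qed

\section{Subadditive ergodic theorem}
\label{subadd}

We use the following form of the subadditive ergodic theorem.

\begin{thm}[Kingman, \cite{K}]
\label{kingman}
Let $\theta$ be an ergodic measure-preserving map of a probability
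space, and let $Y_1,Y_2,\ldots$ be nonnegative random variables with
$Y_{m+n}\le Y_m+Y_n\circ\theta^m$ for all $m,n\ge1$ and
$\bbE Y_1<\infty$. Then $\bbE Y_n/n$ has a finite limit, and $Y_n/n$
converges almost surely to the same limit.
\end{thm}

The paths $(S^y_n-y)_{n\ge0}$, $y\in\bbZ^d$, are i.i.d., so the shift
$\theta$ of the index $y$ by a fixed $x\in\bbZ^d\setminus\{0\}$ is
measure-preserving and ergodic. By~(\ref{triangle}), the variables
$Y_n=T(0,nx)$ satisfy the required inequality. Their integrability
will follow from the next result.

\begin{thm}
\label{tail}
Let $d\ge1$ and $\gamma=1/(4d+5)$. If $x\in\bbZ^d$ and $\|x\|=1$, then
for all large $n$
\[
 \bbP[T(0,x)>n]\le\exp\{-n^\gamma\}.
\]
\end{thm}

\noindent{\it Proof.} Let $m$ be a large integer. We use $m$ rounds of
$b=m^{4d}$ steps each. Define
\[
 V_0=\{0\},\qquad
 V_{j+1}=V_j\cup\{S^y_{(j+1)b}:y\in V_j\}\quad(0\le j<m),
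\]
and let $N_j$ be the cardinality of $V_j$. Here each walk is read on
its own clock, regardless of when its frog wakes up. Thus $V_j$ is
measurable with respect to
\[
 \cF_j=\sigma(S^y_s: y\in\bbZ^d,\ s\le jb),
\]
and given $\cF_j$ the walks continue after step $jb$ as independent
SRWs. Each site of $V_m$ is reached from $0$ by a chain of at most $m$
links, each of which contributes at most $mb$ to the sum
in~(\ref{defT}). Hence
\begin{equation}
\label{cost}
 T(0,y)\le m^2b\qquad\mbox{for all } y\in V_m.
\end{equation}

\medskip\noindent{\it First step: there are many frogs.}

\noindent
Put $\rho=C_1b^{-d/2}$. Given $\cF_j$, the $N_j$ points
$S^y_{(j+1)b}$, $y\in V_j$, are independent, and by~(\ref{upper}) each
takes any given value with probability at most $\rho$. List them in
the lexicographic order of $y$, and call a point {\it wasted\/} if it
lies in $V_j$ or repeats an earlier point of the list. Each point is
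wasted with conditional probability at most $2\rho N_j$. So the number
$W$ of wasted points satisfies
\[
 N_{j+1}=2N_j-W,\qquad 0\le W\le N_j,\qquad
 \bbE[W\mid\cF_j]\le2\rho N_j^2 .
\]
On $[0,N]$ the convex function $w\mapsto1/(2N-w)$ lies below its chord
$w\mapsto 1/(2N)+w/(2N^2)$. Therefore
\begin{equation}
\label{recursion}
 \bbE\Big[\frac1{N_{j+1}}\Bigm|\cF_j\Big]\le\frac1{2N_j}+\rho .
\end{equation}
Let $K=1/(4\rho)=m^{2d^2}/(4C_1)$. When $N_j\le K$, the right side
of~(\ref{recursion}) is at most $3/(4N_j)$. As $N_{j+1}\le K$ implies
$N_j\le K$, the numbers $u_j=\bbE[N_j^{-1}{\bf 1}_{\{N_j\le K\}}]$
satisfy $u_{j+1}\le\frac34u_j$, and $u_0\le1$. We conclude that
\begin{equation}
\label{many}
 \bbP[N_m\le K]\le Ku_m\le K(3/4)^m .
\end{equation}

\medskip\noindent{\it Second step: they are close to the origin.}

\noindent
Put $L=m\sqrt b=m^{2d+1}$ and
\[
 B=\big\{\|S^y_{jb}-y\|\le L
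   \mbox{ whenever } \|y\|\le mL \mbox{ and } 1\le j\le m\big\}\in\cF_m .
\]
By~(\ref{displacement}) with $n=mb$ and a union bound,
\begin{equation}
\label{close}
 \bbP[B^c]\le 2dm(2mL+1)^d\exp\{-m/(2d^2)\}.
\end{equation}
On $B$, induction on $j\le m$ shows that $\|y\|\le jL$ for all
$y\in V_j$. So, on $B$, every $y\in V_m$ satisfies
\[
 \|S^y_{mb}-x\|\le mL+L+1\le r,\qquad\mbox{where } r=2mL=2m^{2d+2}.
\]

\medskip\noindent{\it Third step: one of them hits $x$.}

\noindent
Condition on $\cF_m$. On the event $B\cap\{N_m>K\}$, Lemma~\ref{hit}
and independence show that the probability that none of the walks
$S^y$, $y\in V_m$, visits $x$ during $[mb,\,mb+2r^2]$ is at most
\begin{equation}
\label{miss}
 \exp\{-cKr^{1-d}\}\le\exp\{-cm^2\},
\end{equation}
because $2d^2-(2d+2)(d-1)=2$. If one of them does visit $x$,
then~(\ref{cost}) gives
$T(0,x)\le m^2b+mb+2r^2\le10m^{4d+4}$. Since $K$ and $L$ are
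polynomial in $m$, adding (\ref{many}), (\ref{close}) and~(\ref{miss})
we get
\[
 \bbP[T(0,x)>10m^{4d+4}]\le e^{-cm}
\]
for all large $m$. It remains to take
$m=\lfloor(n/10)^{1/(4d+4)}\rfloor$. \qed

\section{Asymptotic shape}
\label{shape}

By symmetry, $\bbE T(x,y)$ has the same value $a$ for all pairs of
neighbors $x,y$, and $a<\infty$ by Theorem~\ref{tail}.
From~(\ref{triangle}) we get $\|x\|\le\bbE T(0,x)\le a\|x\|$. In
particular all passage times are almost surely finite, and
Theorem~\ref{kingman} shows that for each $x\in\bbZ^d$
\begin{equation}
\label{radial}
 \frac{T(0,nx)}n\to\mu(x):=\lim_{n\to\infty}\frac{\bbE T(0,nx)}n
 \qquad\mbox{a.s.}
\end{equation}
The definition of $\mu$, together with~(\ref{triangle}) and invariance
under translations and reflections, gives
\[
 \mu(kx)=|k|\mu(x),\qquad \mu(x+y)\le\mu(x)+\mu(y),\qquad
 \|x\|\le\mu(x)\le a\|x\|
\]
for $k\in\bbZ$ and $x,y\in\bbZ^d$. So $\mu$ extends, by homogeneity to
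$\bbQ^d$ and then by Lipschitz continuity, to a norm on $\bbR^d$ with
the same bounds.

The following lemma lets us interpolate between finitely many
directions.

\begin{lem}
\label{linear}
There is $\beta>0$ such that, for all large $n$ and all
$x,y\in\bbZ^d$ with $\|x-y\|\le n$,
\[
 \bbP[T(x,y)>(a+1)n]\le\exp\{-n^\beta\}.
\]
\end{lem}

\noindent{\it Proof.} Let $x=x_0,\ldots,x_k=y$ be a shortest lattice
path, so that $k\le n$ and $\|x_i-x_j\|=|i-j|$. Put
\[
 \ell=\lfloor n^{1/5}\rfloor,\qquad q=2\ell+1,\qquad
 X_i=\min\{T(x_{i-1},x_i),\ell\}.
\]
A chain for which the sum in~(\ref{defT}) is at most $\ell$ stays
within distance $\ell$ of its first site. Hence $X_i$ is a function of
the walks started within distance $\ell$ of $x_{i-1}$, and the $X_i$
with $i$ in a given residue class modulo $q$ are independent. Also
$\bbE X_i\le a$.

Suppose that $T(x,y)>(a+1)n$. By~(\ref{triangle}), either
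$T(x_{i-1},x_i)>\ell$ for some $i$, or $\sum_i(X_i-\bbE X_i)>n$. In
the second case one of the $q$ residue classes contributes more than
$n/q$ to the sum. By Theorem~\ref{tail} and Lemma~\ref{hoeffding},
\[
 \bbP[T(x,y)>(a+1)n]\le
 n\exp\{-\ell^\gamma\}+q\exp\Big\{-\frac{2n}{q^2\ell^2}\Big\}.
\]
Since $q^2\ell^2\le9n^{4/5}$, any $\beta\in(0,\gamma/5)$ will do. \qed

\medskip

\noindent{\it Proof of Theorem~\ref{main}.} We first show that
\begin{equation}
\label{uniform}
 \lim_{\|x\|\to\infty}\frac{|T(0,x)-\mu(x)|}{\|x\|}=0\qquad\mbox{a.s.}
\end{equation}
Fix an integer $k\ge1$. For each $n$ consider the $O(n^d)$ pairs of
sites $(v,x)$ with $\|v\|\le k$ and $\|x-nv\|\le dn$.
By~(\ref{radial}), Lemma~\ref{linear} and the Borel--Cantelli lemma,
almost surely, for all large $n$, all these pairs satisfy
\[
 |T(0,nv)-\mu(nv)|\le n,\qquad
 \max\{T(nv,x),T(x,nv)\}\le(a+1)dn .
\]
By~(\ref{triangle}) this maximum bounds $|T(0,x)-T(0,nv)|$. Moreover
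$|\mu(nv)-\mu(x)|\le adn$. Therefore
\[
 |T(0,x)-\mu(x)|\le C_2n,\qquad\mbox{where } C_2=(2a+1)d+1 .
\]
Every site $x\ne0$ belongs to such a pair for
$n=\lceil\|x\|/k\rceil$: to get $v$, round each coordinate of $x/n$
towards zero. So the upper limit of the ratio in~(\ref{uniform}) is
almost surely at most $C_2/k$. As $k$ is arbitrary, (\ref{uniform})
follows.

Let ${\mathsf A}=\{z\in\bbR^d:\mu(z)\le1\}$. As the unit ball of a
norm, it is compact and convex and has $0$ in its interior. For
$z\in\bbR^d$ let $[z]$ be the site with $z\in[z]+(-1/2,1/2]^d$, so
that $z\in\bar\xi_n$ if and only if $T(0,[z])\le n$. Fix a realization
for which all passage times are finite and~(\ref{uniform}) holds, and
let $0<\eps<1$. Since $\|z-[z]\|\le d/2$ and $\|z\|\le\mu(z)$, there
is $M<\infty$ such that
\[
 (1-\eps/2)\mu(z)-M\le T(0,[z])\le(1+\eps/2)\mu(z)+M
 \qquad\mbox{for all } z\in\bbR^d .
\]
Now $(1+\eps/2)(1-\eps)<1<(1-\eps/2)(1+\eps)$. Hence for all large
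$n$, and for all $z$ at once, $\mu(z)\le(1-\eps)n$ implies
$T(0,[z])\le n$, while $\mu(z)>(1+\eps)n$ implies $T(0,[z])>n$. These
are the two inclusions of the theorem. \qed

\section{Remarks about other initial configurations}
\label{remarks}

Suppose that the sites hold i.i.d.\ numbers $\eta(x)\ge1$ of frogs,
independent of the walks, and let $t(x,z)$ be the first time at which
one of the $\eta(x)$ walks from $x$ visits $z$. Extra frogs can only
shorten passage times, so Theorem~\ref{tail} remains true. The rest of
the proof uses only that the data attached to the sites are i.i.d.,
that the model has the symmetries of the lattice, and that
$t(x,z)\ge\|x-z\|$. It therefore gives Theorem~\ref{main} for these
configurations as well, with no moment assumption on $\eta$. This is a
special case of the result of~\cite{AMPR}, where empty sites are also
allowed.

\end{document}
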